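\documentclass[12pt,oneside,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}
\title{Fragmentation Functions:\\ the Shape and the Exponents from Semileptonic Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in the heavy quark limit the form $x^{-\alpha}(1-x)^{\beta}$ of the heavy quark distribution need not be postulated. The slope of the Isgur--Wise function bounds the deviation of the true distribution from this form, both on average and point by point. Without any fit to fragmentation data we obtain $\beta=2.1\pm0.3$ for mesons and $\beta=5.1\pm0.6$ for $\Lambda_Q$ baryons. The bounds pass to the fragmentation function whenever reciprocity holds. We prove reciprocity for independent emission, which includes a confining gauge theory; in QCD it remains an assumption.
\end{abstract}

\maketitle

\section*{Introduction}

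In $e^+e^-$ annihilation, the spectrum of a hadron $H$ containing a heavy quark $Q$ is built from two factors. One describes gluon radiation and is calculable. The other is the nonperturbative fragmentation function $D(z)$, where $z$ is the fraction of the quark momentum kept by the hadron.

In \cite{KLP} this function was identified with the distribution of $Q$ inside $H$ (reciprocity), and the distribution was taken from the model \cite{KW}:
\begin{align}
D(z)\sim z^{-\alpha_Q}(1-z)^{\beta}.
\label{eq:klp}
\end{align}
The recent work \cite{LPS} applies this scheme to mesons and baryons. There $\alpha_Q$ is the quarkonium Regge intercept, estimated from leptonic widths. For a non-strange meson $\beta=\gamma_M-1/2$, with a poorly known gluon parameter $\gamma_M=2.5$. A qualitative argument for reciprocity was given in \cite{Kiselev}. The form (\ref{eq:klp}) is also used, with fitted parameters, in calculations at NNLO+NNLL accuracy \cite{BCS}. None of these works controls the error made in choosing it.

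The same difficulty arises for the distribution itself, known in $B$ decays as the shape function. Its first moments are fixed by local operators \cite{SF}. Its form is either assumed \cite{KN}, as it still is at three loops \cite{Fael}, or left free and fitted \cite{flex}. Methods for computing it on the lattice have only just been proposed \cite{lattice}.

In this paper we bound the form. We show that one more measured number, the slope of the Isgur--Wise function, confines the distribution to an explicit band around (\ref{eq:klp}). To our knowledge this is the first model-independent pointwise bound on the heavy quark distribution. No finite set of moments can give such a bound.

The closest earlier results are the heavy quark sum rules \cite{IW,Voloshin,BSUV}, which imply an inequality between the slope and the first two moments. What is new here is that the amount by which this inequality misses equality controls the whole distribution. A related statement is that the Isgur--Wise function is completely fixed when its slope is minimal \cite{Jugeau}.

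\section*{Fragmentation Function}

We work at leading power in the inverse hadron mass $1/M$. Plus components $k^+=k^0+k^3$ refer to the rest frame of $H$. If the heavy quark carries the fraction $x$, the light constituents carry the plus momentum $\omega=M(1-x)$, whose distribution we call $F(\omega)$. In fragmentation, the particles accompanying $H$ carry $\omega=M(1-z)/z$, and $D(z)\,|dz|=S(\omega)\,d\omega$ \cite{JR,Neubert}. Both functions are normalized to one. Reciprocity means $S=F$.

Our only assumption about $F$ is the usual parton one. The hadron has a light-front wave function of positive norm, defined with a cutoff $\mu_\perp$ on transverse momenta \cite{LB}. The number of partons and their interactions are arbitrary.

We need three finite numbers. Two are the mean and the variance of $F$,
\begin{align}
\bar\Lambda=\langle\omega\rangle ,\qquad
\sigma^2=\langle(\omega-\bar\Lambda)^2\rangle .
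\end{align}
They equal $M-m_Q$ and $\mu_\pi^2/3$, where $\mu_\pi^2$ is the mean squared momentum of the heavy quark \cite{SF}. The third is given by the slope of the Isgur--Wise function, $\xi(w)=1-\rho^2(w-1)+\dots$:
\begin{align}
V=\rho^2-\tfrac14\quad\text{for mesons},\qquad V=\rho^2\quad\text{for }\Lambda_Q .
\label{eq:V}
\end{align}
From these numbers we form
\begin{align}
g=\frac{\bar\Lambda^2}{\sigma^2},\qquad
\varepsilon=\frac{2\sigma^2}{\bar\Lambda},\qquad
\delta^2=V-\frac g4 .
\label{eq:par}
\end{align}
The gamma distribution with the same mean and variance as $F$, and its integral, are
\begin{align}
G(\omega)=\frac{t^{g}e^{-t}}{\omega\,\Gamma(g)},\qquad
t=\frac{2\omega}{\varepsilon},\qquad
\Phi(\omega)=\int_0^\omega G\,d\omega' .
\end{align}
The function $G$ is the familiar ansatz of \cite{KN,Fael}. It is also the limit of (\ref{eq:klp}) for $M\to\infty$, with
\begin{align}
-\alpha_Q=\frac{2M}{\varepsilon},\qquad \beta=g-1 .
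\label{eq:exp}
\end{align}

The known inequality mentioned above is $\delta^2\ge0$. Our main result is that the exact distribution obeys, for every $\omega>0$,
\begin{align}
\mathcal B\equiv\int_0^\infty\sqrt{FG}\,d\omega',\qquad
1-\mathcal B^2&\le\frac{\delta^2}{g-1}\qquad(g>1),
\label{eq:b1}\\
\left|\int_0^\omega F\,d\omega'-\Phi(\omega)\right|
&\le\delta\,\frac{\Phi(\omega)\,[1-\Phi(\omega)]}{\omega\,G(\omega)},
\label{eq:b2}\\
\left|\sqrt{\frac{F(\omega)}{G(\omega)}}-\mathcal B\right|
&\le\delta\sqrt{R(\omega)},
\label{eq:b3}
\end{align}
where
\begin{align}
R(\omega)=\int_0^\omega\frac{\Phi^2}{\omega'^2G}\,d\omega'
+\int_\omega^\infty\frac{(1-\Phi)^2}{\omega'^2G}\,d\omega' .
\end{align}
In particular, $\delta=0$ forces $F=G$. Thus (\ref{eq:klp}) with the exponents (\ref{eq:exp}) is an approximation whose error is set by the measurable number $\delta$. These exponents describe the bulk of the distribution and need not give its asymptotics at the end points.

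Moments alone give no such control, since Gaussian quadrature reproduces any finite number of them by a sum of $\delta$-functions. For example, at $g=3$ the weights
\begin{align}
\tfrac18,\ \tfrac45,\ \tfrac3{40}\qquad\text{placed at}\qquad t=0,\ 3,\ 8
\label{eq:atoms}
\end{align}
give $\langle t\rangle=3$, $\langle t^2\rangle=12$ and $\langle t^3\rangle=60$, exactly as $G$ does.

\section*{The relationship between the form factor of a hadron and its quark distribution function}

We now derive (\ref{eq:b1})--(\ref{eq:b3}). Put $y=\ln\omega$, in any units. The wave function $\psi(y)$ of the light constituents is a vector in the space of all remaining variables. These are the number of partons, their discrete labels, their transverse momenta and the ratios $k_i^+/\omega$. Let $|\psi(y)|$ be the norm in this space, and let $\|\cdot\|$ and $(\cdot,\cdot)$ include integration over $y$. Then
\begin{align}
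u(y)\equiv|\psi(y)|=\sqrt{\omega F(\omega)},\qquad \|u\|=1 .
\end{align}
A longitudinal boost preserves the remaining variables, the cutoff and the measure $\prod_i dk_i^+/k_i^+$. It only shifts $y$.

Consider two hadrons with collinear velocities $v$, $v'$ and $w=v\cdot v'=\cosh\eta$. The plus component of the heavy quark current does not act on the light constituents, and in the static limit it creates no pairs. Its matrix element is therefore $2\sqrt{v^+v'^+}\,\Xi(\eta)$, where
\begin{align}
\Xi(\eta)=\big(\psi(\,\cdot+\eta),\psi\big).
\end{align}
By the definition of $\xi$, the same matrix element is $(v^++v'^+)\,\xi$ for a pseudoscalar meson and $2\sqrt{v^+v'^+}\,\xi$ for $\Lambda_Q$. Hence $\Xi=\xi\cosh(\eta/2)$ and $\Xi=\xi$, respectively. In both cases $\Xi=1-V\eta^2/2+o(\eta^2)$, with $V$ given by (\ref{eq:V}).

The triangle inequality at each $y$ gives
\begin{align}
\|u(\,\cdot+\eta)-u\|^2\le\|\psi(\,\cdot+\eta)-\psi\|^2=2\,[1-\Xi(\eta)] .
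\label{eq:tri}
\end{align}
Divide by $\eta^2$, pass to Fourier transforms in $y$ and let $\eta\to0$. Fatou's lemma, together with $|e^{ip\eta}-1|\le|p\eta|$, shows that the derivatives in $y$ are square integrable and that
\begin{align}
\|u'\|^2\le\|\psi'\|^2=V .
\label{eq:fisher}
\end{align}
So $F$ is continuous, and the slope of the form factor limits how fast it can vary.

Inequality (\ref{eq:tri}) is of the same kind as the positivity bounds on off-forward distributions \cite{PST}; for the overlap in two-dimensional QCD see \cite{BS}. In statistical terms, (\ref{eq:fisher}) says that the classical Fisher information does not exceed the quantum one \cite{BC}. It exhausts what follows from the value of $V$ and positivity. Indeed, any $u$ obeying it is the norm of $\psi=u\,(\cos cy,\sin cy)$, and $\|\psi'\|^2=V$ if $c^2=V-\|u'\|^2$.

Next we use the two moments, which read $\langle t\rangle=\langle(t-g)^2\rangle=g$. Introduce
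\begin{align}
A=\frac{d}{dy}+\frac{t-g}{2},\qquad u_0=\sqrt{\omega G},\qquad h=\frac{u}{u_0}=\sqrt{\frac FG}.
\end{align}
Since $t'=t$, we have $Au_0=0$ and $Au=u_0h'$. The functions $u^2$ and $(t-g)u^2$ are integrable together with their derivatives, so they vanish at $y\to\pm\infty$. Integration by parts gives $\int(t-g)uu'\,dy=-g/2$, and therefore
\begin{align}
\|Au\|^2=\|u'\|^2-\frac g2+\frac g4\le\delta^2,\qquad (u,Au)=0 .
\label{eq:key}
\end{align}
All three bounds follow from (\ref{eq:key}).

\emph{The overlap.} The operator $A^\dagger A$ is a Morse Hamiltonian, and we use its factorization \cite{IH}. Direct multiplication gives
\begin{align}
AA^\dagger=-\frac{d^2}{dy^2}+\frac{(t-g)^2}{4}+\frac t2
=(A+1)^\dagger(A+1)+g-1\ \ge\ g-1 .
\end{align}
The operators $A^\dagger A$ and $AA^\dagger$ have the same nonzero spectrum, and $u_0$ is the only zero mode of $A$. Hence $\|Au\|^2\ge(g-1)[1-(u,u_0)^2]$. Since $(u,u_0)=\mathcal B$, this proves (\ref{eq:b1}).

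\emph{The integrated distribution.} Here we follow Stein's method \cite{Stein}. Regard $\Phi$ as a function of $y$, so that $\Phi'=u_0^2$. Fix $y_0$, put $\Phi_0=\Phi(y_0)$ and define
\begin{align}
f(y)=\frac{1}{u_0^2(y)}\times
\begin{cases}
\Phi(y)\,(1-\Phi_0), & y\le y_0,\\
\Phi_0\,[1-\Phi(y)], & y\ge y_0 .
\end{cases}
\end{align}
The function $\ln u_0^2$ is concave in $y$. Therefore $\Phi/u_0^2=\int_0^\infty ds\,u_0^2(y-s)/u_0^2(y)$ increases, and in the same way $(1-\Phi)/u_0^2$ decreases. Thus $0\le f\le f(y_0)$.

From $(u_0^2)'=(g-t)u_0^2$ we get $f'-(t-g)f=\theta(y_0-y)-\Phi_0$. Multiplying by $u^2$ and integrating by parts, we find
\begin{align}
\int_{-\infty}^{y_0}u^2\,dy-\Phi_0=-2\,(fu,Au)
=-2\,\Big(\big[f-\tfrac12f(y_0)\big]u,\,Au\Big),
\end{align}
where the last step uses $(u,Au)=0$. The square bracket does not exceed $f(y_0)/2$ in modulus. The Schwarz inequality then bounds the right side by $\delta f(y_0)$, which is (\ref{eq:b2}).

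\emph{The value at a point.} Write $h(y_0)-\mathcal B=\int u_0^2(y)\,[h(y_0)-h(y)]\,dy$ and express the difference as an integral of $h'$. Changing the order of integration gives
\begin{align}
h(y_0)-\mathcal B=\int_{-\infty}^{y_0}\frac{\Phi}{u_0}\,Au\,dy
-\int_{y_0}^{\infty}\frac{1-\Phi}{u_0}\,Au\,dy .
\end{align}
The Schwarz inequality shows that these integrals converge absolutely and yields (\ref{eq:b3}). This completes the derivation.

The spectrum of the hadron explains when $\delta$ is small. The energy of the light constituents is $\mathcal H=(P^++P^-)/2$, with $P^+=\omega$ and $\mathcal H\psi=\bar\Lambda\psi$. The boosted function $\psi(y-\eta)$ has the same eigenvalue for $(e^{-\eta}P^++e^{\eta}P^-)/2$. Differentiation at $\eta=0$ gives
\begin{align}
(\mathcal H-\bar\Lambda)\,\psi'=-(\omega-\bar\Lambda)\,\psi .
\label{eq:boost}
\end{align}
Since $(t-g)/2=(\omega-\bar\Lambda)/\varepsilon$, we have $A\psi=[1-(\mathcal H-\bar\Lambda)/\varepsilon]\,\psi'$. The calculation leading to (\ref{eq:key}) also gives $\|A\psi\|^2=\delta^2$. Let $\tau_n$ be the components of $\psi'$ along the states with excitation energies $\varepsilon_n$; the ground state is absent because $\Xi'(0)=0$. Then
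\begin{align}
\delta^2=\sum_n|\tau_n|^2\Big(1-\frac{\varepsilon_n}{\varepsilon}\Big)^2 .
\label{eq:spread}
\end{align}
Up to normalization, the $\tau_n$ are the $P$-wave transition amplitudes of \cite{IW}. So the form (\ref{eq:klp}) is exact if all $P$-wave strength lies at one energy, and this energy is $\varepsilon$.

The product of (\ref{eq:boost}) with $\psi'$ gives the sum rule $\sum_n\varepsilon_n|\tau_n|^2=\bar\Lambda/2$ of \cite{Voloshin}. If all $\varepsilon_n\ge\Delta$, it follows that
\begin{align}
\delta^2\le\frac{\bar\Lambda}{2\Delta}-\frac g4 .
\label{eq:gap}
\end{align}

\section*{Comparison of fragmentation and distribution functions}

Let $\chi$ be the normalized amplitude of the particles produced together with $H$. Then $\omega S(\omega)=|\chi(y)|^2$, and the steps from (\ref{eq:fisher}) onward that gave the three bounds apply to $\chi$ unchanged. Hence $S$ obeys (\ref{eq:b1})--(\ref{eq:b3}) with its own mean, its own variance and $V=\|\chi'\|^2$, provided these are finite. To use semileptonic data we need only these three numbers to agree with those of $F$. This is weaker than the identity $S=F$ assumed in \cite{LPS}.

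The perturbative parts of $S$ and $F$ are known to coincide \cite{Gardi,Neubert}. Beyond perturbation theory we can prove $S=F$ when the light quanta are emitted independently, as the gluons are in the model \cite{KW}. Let the light fields be free bosons coupled linearly to the heavy quark, with any strength:
\begin{align}
\mathcal H=\sum_k E_k\,(b_k^\dagger-\varphi_k^*)(b_k-\varphi_k)+\bar\Lambda .
\label{eq:lin}
\end{align}
The partons are the quanta of $b_k$, and the outgoing particles are the quanta of $c_k=b_k-\varphi_k$. The hadron is annihilated by $c_k$, so it is a coherent state of partons with amplitude $\varphi_k$. The newly produced quark is annihilated by $b_k$, so it is a coherent state of outgoing particles with amplitude $-\varphi_k$.

Thus $\chi$ and $\psi$ differ only by the sign $(-1)^N$, where $N$ is the number of quanta. This sign commutes with $\omega$ and with boosts. It follows that $S=F$, that $\|\chi'\|=\|\psi'\|$, and that
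\begin{align}
\int_0^\infty e^{-s\omega}S(\omega)\,d\omega
=\exp\Big[-\sum_k|\varphi_k|^2\big(1-e^{-sk^+}\big)\Big].
\label{eq:poisson}
\end{align}
A logarithmic divergence of $\sum_k|\varphi_k|^2$ at $k^+\to0$ is harmless, since a lower cutoff on $k^+$ can be removed in (\ref{eq:poisson}). The accompanying state is the cloud of the antihadron, as suggested in \cite{Kiselev}.

This class contains a confining gauge theory, two-dimensional QED with a massless fermion \cite{CKS}. With a static charge $e$ at the point $r=0$, its exact bosonic form is
\begin{align}
\mathcal L=\tfrac12(\partial\phi)^2-\tfrac12\lambda^2\big[\phi-\sqrt\pi\,\theta(-r)\big]^2,
\qquad \lambda=e/\sqrt\pi .
\end{align}
The static solution has the Fourier transform $\tilde\phi(k)=i\sqrt\pi\lambda^2/[k(k^2+\lambda^2)]$. On the light front $\phi=\int_0^\infty dk\,(b_ke^{ikr}+{\rm h.c.})/\sqrt{4\pi k}$ with $k=k^+$, so $\varphi_k=\sqrt{k/\pi}\,\tilde\phi(k)$. The exact fragmentation function is therefore given by
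\begin{align}
\int_0^\infty e^{-s\omega}S(\omega)\,d\omega
=\exp\left[-\int_0^\infty\frac{dk}{k}\,\frac{1-e^{-sk}}{(1+k^2/\lambda^2)^2}\right].
\end{align}
Expansion in $s$ gives $\bar\Lambda=\pi\lambda/4$, which is indeed the energy of the static solution, and $\sigma^2=\lambda^2/2$.

For a coherent state with amplitude of constant phase, $V=\int dY\,|\partial_Y\varphi|^2$, where $\varphi$ is normalized per unit rapidity $Y$. Here $k=\lambda e^Y$ and $|\varphi|=(1+e^{2Y})^{-1}$, so
\begin{align}
V=\int\frac{dY}{4\cosh^4Y}=\frac13,\qquad g=\frac{\pi^2}{8},\qquad
\delta^2=\frac13-\frac{\pi^2}{32}\approx0.025 .
\end{align}
In this theory reciprocity is exact, and (\ref{eq:klp}) is a good approximation but not an identity.

\section*{Production of heavy mesons}

The bounds hold for parameters defined with the cutoff $\mu_\perp$. Published values use other schemes, which we convert at order $\alpha_s$, neglecting terms suppressed by powers of $1/\mu_\perp$. At this order the gluon cloud of a static quark is
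\begin{align}
dN=a\,\frac{dk_\perp^2}{k_\perp^2}\,\frac{dY}{(1+e^{2Y})^2},\qquad
k^+=k_\perp e^{Y},\qquad a=\frac{C_F\alpha_s}{\pi}.
\end{align}
The region $k_\perp<\mu_\perp$ contributes $\pi a\mu_\perp/2$ to $\bar\Lambda$ and $a\mu_\perp^2/2$ to $\sigma^2$. In the kinetic scheme with cutoff $\mu_k$ these terms are $4a\mu_k/3$ and $a\mu_k^2/3$ \cite{FG}.

We choose $\mu_\perp=8\mu_k/(3\pi)$, so that $\bar\Lambda$ is the same in both schemes. The contribution to $V$ is $(a/3)\int dk_\perp^2/k_\perp^2$, whose $\overline{\rm MS}$ subtraction at the scale $\mu$ equals a cutoff at $k_\perp=\mu$. Hence
\begin{align}
\sigma^2=\frac{\mu_\pi^2}{3}+a\Big(\frac{\mu_\perp^2}{2}-\frac{\mu_k^2}{3}\Big),\qquad
V=\rho^2(\mu)-\frac14-\frac{2a}{3}\ln\frac{\mu}{\mu_\perp}.
\end{align}
We take $\mu_k=1$~GeV, so that $\mu_\perp=0.85$~GeV, and $\alpha_s=0.35$.

Inclusive decays give $m_b=4.573\pm0.012$~GeV and $\mu_\pi^2=0.454\pm0.043$~GeV$^2$ \cite{FG}. The spin-averaged masses are $5.313$~GeV for $B$ and $1.973$~GeV for $D$ \cite{PDG}. Using $M=m_b+\bar\Lambda+\mu_\pi^2/2m_b$ for the $B$ meson, we obtain
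\begin{align*}
\bar\Lambda&=0.69~\text{GeV}, & \sigma^2&=0.155~\text{GeV}^2,\\
g&=3.1\pm0.3, & \varepsilon&=0.45\pm0.04~\text{GeV}.
\end{align*}
The errors are those of the inputs only. The value of $\varepsilon$ agrees with the excitation energy $0.42$~GeV of the doublet $B_1$, $B_2^*$, as (\ref{eq:spread}) suggests for small $\delta$. With reciprocity, the fragmentation functions at the scale $\mu_\perp$ are
\begin{align}
D_b(z)\sim z^{24}(1-z)^{2.1},\qquad D_c(z)\sim z^{9}(1-z)^{2.1}.
\label{eq:mesons}
\end{align}
Large $1/M$ corrections are to be expected for charm. In the notation of \cite{LPS} we find $\gamma_M=2.6\pm0.3$, so the value adopted there follows from decay data.

The fit \cite{BJD} to $B\to D^{(*)}$ form factors gives $\rho^2=1.14$, with an indicative range from $0.93$ to $1.32$. We assign it to the customary scale $\mu=\sqrt{m_bm_c}\approx2.4$~GeV and ignore the $1/M$ terms absorbed in it. Then $V=0.79$, to be compared with $g/4=0.77$. The central value is $\delta\approx0.15$, and the upper end of the range gives $\delta\approx0.45$. The second value is the safer one at present.

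For $g=3$ and $\omega=\bar\Lambda$ one has $\Phi=0.577$, $\omega G=0.672$ and $R=0.278$. The resulting bounds are shown in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{l|c|c|c}
\hline
 & \ Three moments only\ & \ $\delta=0.45$\ & \ $\delta=0.15$\ \\
\hline
Overlap $\mathcal B$ & can vanish & $\ge0.94$ & $\ge0.99$\\
Probability of $\omega<\bar\Lambda$ & $0.125$--$0.925$ or wider & \ $0.41$--$0.75$\ & \ $0.52$--$0.64$\ \\
$F(\bar\Lambda)/G(\bar\Lambda)$ & unbounded & $0.50$--$1.54$ & $0.83$--$1.17$\\
\hline
\end{tabular}
\caption{Allowed ranges for $g=3$. The first column follows from the example (\ref{eq:atoms}) and its small deformations, the other two from (\ref{eq:b1})--(\ref{eq:b3}).}
\label{tab}
\end{table}

The powers of $z$ in (\ref{eq:mesons}) are much larger than those of \cite{LPS}, and the following estimate indicates why. A linear heavy-light trajectory with level spacing $\varepsilon$ has the intercept $1-M/2\varepsilon$. Additivity of intercepts then gives $3/2-M/\varepsilon$ for quarkonium. This is $-10.3$ for $b$ and $-2.9$ for $c$, close to the values $-10.5$ and $-2.9$ found in \cite{LPS} from leptonic widths. By (\ref{eq:exp}), the exponent that governs the peak is asymptotically twice this intercept.

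Before comparison with data, (\ref{eq:mesons}) must be combined with gluon radiation. As a rough check, consider the mean energy fraction at the $Z$ peak. The perturbative value is $0.76$ \cite{CNO}, and $D_b$ has the mean $0.89$. Both include gluons with $k_\perp<\mu_\perp$, which carry the fraction $\pi a\mu_\perp/2m_b\approx0.04$. Removing this double counting gives
\begin{align}
\langle x_B\rangle\approx0.76\times0.89/0.96\approx0.70 ,
\end{align}
with an uncertainty of at least $0.02$. ALEPH measures $0.716\pm0.009$ \cite{ALEPH}. The function $x^{9.5}(1-x)^2$ used for these data in \cite{LPS} has the mean $0.78$.

Reciprocity is less successful for the dependence on the light flavour. Since $\bar\Lambda/M$ is larger for $D_s$ than for $D$, it predicts a slightly softer $D_s$ spectrum, whereas the fit in \cite{LPS} finds a harder one. We therefore do not expect $S=F$ to be exact in QCD. The bounds on $F$ are not affected.

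\section*{Production of heavy baryons}

The masses of $\Lambda_b$ and $\Lambda_c$ exceed the spin-averaged meson masses by $0.306$ and $0.313$~GeV \cite{PDG}. By the mass formula used above, with $m_c\approx1.15$~GeV, $\bar\Lambda$ is larger than in the meson by $0.304$~GeV and $\mu_\pi^2$ by $0.02$~GeV$^2$. The parameters are
\begin{align*}
\bar\Lambda&=0.995~\text{GeV}, & \sigma^2&=0.163~\text{GeV}^2,\\
g&=6.1\pm0.6, & \varepsilon&=0.33\pm0.03~\text{GeV}.
\end{align*}
The observed $P$-wave excitation energies are $0.30$~GeV for $\Lambda_b$ and $0.33$~GeV for $\Lambda_c$, again close to $\varepsilon$. With reciprocity we obtain
\begin{align}
D_b(z)\sim z^{34}(1-z)^{5.1},\qquad D_c(z)\sim z^{14}(1-z)^{5.1}.
\end{align}
These differ markedly from (\ref{eq:mesons}), whereas \cite{LPS} uses one function for both $D^0$ and $\Lambda_c$.

Here $\delta$ can be bounded without any form factor data. A boost conserves isospin, and the lowest isoscalar excitation of $\Lambda_Q$ is the threshold $\Lambda_Q\pi\pi$. Taking $\Delta=2m_\pi=0.276$~GeV in (\ref{eq:gap}), we find for the central inputs
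\begin{align}
\delta^2\le1.80-1.52=0.28,\qquad \mathcal B\ge0.97 .
\end{align}
By (\ref{eq:b2}), the probability of $\omega<\bar\Lambda$ lies within $0.55\pm0.14$.

\section*{Conclusion}

In the heavy quark limit, the distribution of the heavy quark lies in the band (\ref{eq:b1})--(\ref{eq:b3}) around the form $x^{-\alpha_Q}(1-x)^\beta$. This follows from positivity and boost covariance, without a model of the sea or a Regge hypothesis. The width of the band is set by one number $\delta$, which measures the spread of the $P$-wave excitation energies. Present data indicate that $\delta$ is small for both mesons and baryons, and a more precise Isgur--Wise slope would sharpen the band. The same bounds restrict the shape functions that may be used in inclusive $B$ decays.

For the fragmentation function the result is complete in theories with independent emission, including two-dimensional QED. In QCD it requires three parameters of fragmentation to equal those of the bound state, and we have not proved this. We have also made no fit to the measured spectra. Such a fit, with radiation included at $k_\perp>\mu_\perp$, would test reciprocity directly, since the functional form of the distribution is now under control.

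\end{document}
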